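\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Em}{\mathscr E}
\newcommand{\D}{\mathrm D}
\newcommand{\W}{\mathrm W}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Def}{Def}

\title{Partial relaxation for large solutions of the\\ Vlasov--Navier--Stokes system on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
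We describe the large time behavior of all weak solutions of the Vlasov--Navier--Stokes system on $\T^3\times\R^3$, with no smallness assumption. The particles align with the mean fluid velocity, in the energy norm, outside a moving exceptional set. The capacity of this set is integrable in time, and its one-dimensional Hausdorff content is integrable against $\mathrm dt/(1+t)$. Thus only a collapse onto sets of vanishing length can prevent relaxation. We then construct smooth solutions which do collapse and never relax: on $\T^3$ with arbitrarily small, exponentially decaying forces, and on the round four-sphere with no force. Whether this can happen on $\T^3$ with no force remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

A thin spray with distribution function $f(t,x,v)$, carried by a viscous fluid with velocity $u(t,x)$, is governed by the Vlasov--Navier--Stokes system
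\begin{align}
\partial_t f+v\cdot\nabla_x f+\div_v[(u-v)f]&=0,\label{eq:v}\\
\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla p&=j-\rho u,\qquad \div u=0,\label{eq:ns}
\end{align}
where $\rho=\int f\dd v$ and $j=\int vf\dd v$. We take $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$.

Friction and viscosity both dissipate energy. It is therefore expected that every solution \emph{relaxes}, meaning that the fluid and all the particles end up with one common velocity. Choi and Kwon \cite{CK} proved this, at an exponential rate, under an a priori bound on $\rho$. Han-Kwan, Moussa and Moyano \cite{HMM} established such a bound for data close to equilibrium. Small data are now understood in several other settings as well \cite{HK,EHM,BEH,SY}.

Much less is known for large data. On $\T^2$, Danchin and Shou \cite{DS} obtained an algebraic rate for all solutions by combining the Trudinger inequality with the linear growth of the entropy. This argument is specific to dimension two. On $\T^3$, the best statement we know is conditional: by Su and Yao \cite[Proposition 2.1]{SY}, the modulated energy defined below satisfies
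\begin{equation}\label{eq:SY}
\Em(t)\le \Em(0)\exp\Big(-c\int_0^t\frac{\mathrm ds}{1+\|\rho(s)\|_{L^{3/2}}}\Big).
\end{equation}
For large data the known bound on $\|\rho(s)\|_{L^{3/2}}$ grows exponentially, so \eqref{eq:SY} does not give convergence.

We prove a relaxation theorem that holds for \emph{every} weak solution on $\T^3$, up to a small exceptional set. We also show that this set is a real obstacle. The situation recalls the regularity problem for the Navier--Stokes equations, where singularities are confined to a set of zero length \cite{CKN} and cannot be excluded by energy inequalities alone \cite{Sch}. We do not settle the full conjecture for \eqref{eq:v}--\eqref{eq:ns} on $\T^3$, in either direction.

\subsection{Weak solutions and the modulated energy}

We write $\av h=\int_{\T^3}h\dd x$, and $\iint$ for integration over $\T^3\times\R^3$. The letters $c,C$ denote positive universal constants unless otherwise stated. The energy and the dissipation are
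\[
\mathrm E=\frac12\|u\|_{L^2}^2+\frac12\iint f|v|^2,\qquad
\D=\|\nabla u\|_{L^2}^2+\iint f|u-v|^2 .
\]

\begin{defi}\label{def:sol}
Let $u_0\in L^2(\T^3)$ be divergence free, and let $0\le f_0\in L^1\cap L^\infty$ have mass one and finite kinetic energy. As in \cite{HMM}, a \emph{weak solution} consists of a Leray solution $u\in L^\infty_{\rm loc}(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;H^1)$ of \eqref{eq:ns} and a renormalized solution $f\in L^\infty_{\rm loc}(\R_+;L^1\cap L^\infty)$ of \eqref{eq:v}, with these data, such that
\[
\mathrm E(t)+\int_s^t\D\le \mathrm E(s)\qquad\text{for almost all } 0\le s\le t,\text{ including } s=0.
\]
\end{defi}

Weak solutions exist for all such data \cite{BDGM}. Statements involving $t$, limits included, are understood outside a null set of times. Set
\[
\overline U=\tfrac12\av{u_0+j_0},\qquad
\Em=\frac12\|u-\overline U\|_{L^2}^2+\frac12\iint f|v-\overline U|^2 .
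\]
This is the modulated energy of \cite{CK}. It is nonincreasing, and we call its limit $\Em_\infty$. The conjecture is that $\Em_\infty=0$.

\subsection{Heuristics: how a cloud can escape friction}\label{sec:heur}

A dilute cloud loses its velocity relative to the fluid in a time of order one. A dense cloud drags the fluid along, and is slowed down only as a solid body would be. By Stokes' law, a cloud of unit mass, radius $R(t)\ll1$ and speed $V$ obeys
\[
\dot V\simeq-6\pi R(t)\,V .
\]
If it shrinks so fast that $\int^\infty R\dd t<\infty$, it never stops. For a general shape the radius is replaced by the capacity.

Now $\|f(t)\|_{L^\infty}$ grows at most like $e^{3t}$, so a cloud cannot become thinner than $e^{-Ct}$. A filament of length $\ell$ and of this thickness has capacity of order $\ell/t$. It should therefore stop unless $\int^\infty \ell\dd t/t<\infty$. Our main theorem recovers these two conditions for arbitrary weak solutions.

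\subsection{Two ways of measuring small sets}

\begin{defi}
The \emph{capacity} and the \emph{length} (one-dimensional Hausdorff content) of an open set $\Sigma\subset\T^3$ are
\begin{align*}
\capa\Sigma&=\inf\{\|\psi\|_{H^1}^2:\ \psi\ge1\text{ a.e. on }\Sigma\},\\
\ell(\Sigma)&=\inf\Big\{\sum_i r_i:\ \Sigma\subset\bigcup_i B(x_i,r_i)\Big\}.
\end{align*}
\end{defi}

Both are of order $R$ for a ball of radius $R$. A thin tube around a fixed segment has small capacity, but its length stays bounded from below.

\section{Main results}

Given a weak solution, we set
\[
L_0=\log\big(e+\|f_0\|_{L^\infty}^{2/3}\Em(0)\big),\qquad
\varepsilon(t)=\Big(\int_t^\infty\D\Big)^{1/2}.
\]
The function $\varepsilon$ is bounded by $\Em(0)^{1/2}$ and decreases to $0$.

\begin{thm}[Partial relaxation]\label{thm:main}
Let $(u,f)$ be any weak solution. Then $\|u(t)-\av{u(t)}\|_{L^2}\to0$ as $t\to\infty$. Moreover there are open sets $\Sigma(t)\subset\T^3$ and a function $\sigma\ge0$, with $\int_0^\infty\sigma\le C\Em(0)^{1/2}$, such that
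\begin{gather}
\int_{(\T^3\setminus\Sigma(t))\times\R^3}f(t)\,|v-\av{u(t)}|^2\dd x\dd v\le\varepsilon(t),\label{eq:out}\\
\capa\Sigma(t)\le\sigma(t),\qquad \ell(\Sigma(t))\le C(L_0+t)\,\sigma(t).\label{eq:size}
\end{gather}
All the energy that fails to relax is carried by $\Sigma(t)$:
\begin{equation}\label{eq:in}
\liminf_{t\to\infty}\ \frac12\int_{\Sigma(t)\times\R^3}f(t)\,|v-\av{u(t)}|^2\dd x\dd v\ge\Em_\infty .
\end{equation}
\end{thm}

\begin{rem}
For each $\eta>0$, the times at which $\ell(\Sigma(t))>\eta$ form a set of finite measure for $\mathrm dt/(1+t)$. Hence concentration on sheets, or on filaments of fixed length, cannot prevent relaxation, however strong it is. The unrelaxed particles, if there are any, move asymptotically by free transport: see \eqref{eq:free}.
\end{rem}

We turn to conditions for complete relaxation. Let $\W_1$ be the Wasserstein distance, and put
\begin{gather*}
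\mathcal M(t)=\sup_{x\in\T^3,\ r>0}\ \frac1r\int_{B(x,r)}\rho(t),\\
\mathrm d(t)=\W_1\big(f(t),\rho(t)\otimes\delta_{\overline U}\big)+\|u(t)-\overline U\|_{L^2}.
\end{gather*}

\begin{thm}\label{thm:crit}
Let $(u,f)$ be any weak solution.
\begin{itemize}
\item[(i)] We have
\[
\Em(t)\le\Em(0)\exp\Big(-c\int_0^t\frac{\mathrm ds}{(L_0+s)\,\mathcal M(s)}\Big).
\]
In particular, if the single marginal $\int_{\T^2}\rho\dd x_2\dd x_3$ is bounded by $m$ for all times, then $\Em(t)\le\Em(0)(1+t/L_0)^{-c/m}$.
\item[(ii)] If the densities $(\rho(t))_{t\ge0}$ are equi-integrable, for instance if $\int\rho\log\rho$ stays bounded, then $\mathrm d(t)\to0$.
\end{itemize}
\end{thm}

\begin{rem}
For a filament of length one and thickness $e^{-t}$, the norm $\|\rho\|_{L^{3/2}}$ grows exponentially while $\mathcal M$ is bounded. So (i) applies where \eqref{eq:SY} does not. For solutions independent of $x_1$ one has $m=1$, and (i) gives back an algebraic rate as in \cite{DS}.
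\end{rem}

The next result shows that the exceptional set can carry the whole spray once the system is very slightly perturbed. Consider
\begin{equation}\label{eq:forced}
\begin{aligned}
\partial_t f+v\cdot\nabla_x f+\div_v[(u-v+A)f]&=0,\\
\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla p&=j-\rho u+G,\qquad\div u=0 .
\end{aligned}
\end{equation}

\begin{thm}[Collapse without relaxation]\label{thm:shell}
Let $3<q<\infty$ and $\delta>0$. There are $\lambda>0$, smooth fields $A,G$ on $\R_+\times\T^3$, and a global smooth solution of \eqref{eq:forced}, with $f_0$ compactly supported and of mass one, such that:
\begin{itemize}
\item[(i)] $\|A(t)\|_{W^{1,q}}+\|G(t)\|_{L^2}\le\delta e^{-\lambda t}$, and $|A|\le\delta|u-v|$ on the support of $f$;
\item[(ii)] $u(t)\to0$ in $H^1$;
\item[(iii)] the support of $f(t)$ has diameter tending to $0$, and the velocities in it converge to a vector of norm at least $1/2$.
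\end{itemize}
\end{thm}

\begin{rem}
The construction of $\Sigma(t)$ uses only that the energy is bounded, that $\D$ is integrable, and that $\|f(t)\|_{L^\infty}\le e^{3t}\|f_0\|_{L^\infty}$. These facts also hold for the solution of Theorem \ref{thm:shell}. No argument that is stable under forces as in (i) can therefore remove the exceptional set. Our field $A$ is not small in $L^1_tW^{1,\infty}_x$, the norm in which $u$ is controlled in \cite{HMM}.
\end{rem}

\subsection{Charged sprays}

In the opposite direction, any amount of Coulomb repulsion rules out the obstruction. The Vlasov--Poisson--Navier--Stokes system (see \cite{CJ}) is \eqref{eq:forced} with
\[
G=0,\qquad A=-\alpha\nabla\psi,\qquad-\Delta\psi=\rho-1,\qquad\alpha>0 .
\]
Its modulated energy is $\Em_\alpha=\Em+\frac\alpha2\|\nabla\psi\|_{L^2}^2$.

\begin{thm}\label{thm:charge}
Consider a weak solution of this system on $\T^3$, with $f\ge0$ bounded on finite time intervals, which conserves the unit mass and the total momentum and satisfies $\Em_\alpha(t)+\int_0^t\D\le\Em_\alpha(0)<\infty$. Then
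\[
\int_0^\infty \mathrm d(t)^2\dd t\le C\Big(1+\frac{\Em_\alpha(0)}{\alpha}\Big)\Em_\alpha(0).
\]
\end{thm}

\subsection{The case of dimension $4$}

In dimension four a thin filament has capacity comparable to its radius, so it need not stop. On the round sphere $\Sp^4$, curvature produces such a filament with no external force. There the particles follow
\begin{equation}\label{eq:geo}
\ddot X=u(t,X)-\dot X-|\dot X|^2X,\qquad X\in\Sp^4\subset\R^5,
\end{equation}
and the fluid solves $\partial_tu+\nabla_uu-2\div\Def u+\nabla p=j-\rho u$, $\div u=0$, where $\Def u$ is the symmetric gradient. The role of constant velocities is played by the Killing fields.

\begin{thm}\label{thm:sphere}
The unforced system on $\Sp^4$ has a global smooth solution, with $f_0$ compactly supported, such that
\[
\inf_{t\ge0}\ \inf_{\xi\ \mathrm{Killing}}\Big(\|u(t)-\xi\|_{L^2}^2+\int_{T\Sp^4}f(t)\,|v-\xi|^2\Big)>0 .
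\]
\end{thm}

\subsection{Outline of the proofs and organisation of the paper}

The usual approach bounds $\int\rho|u-\av u|^2$ by $\D$ times a norm of $\rho$. We instead divide by the Newtonian potential of $\rho$, which gives an inequality valid for every density. The exceptional set is a superlevel set of this potential.

Section \ref{sec:cons} collects consequences of the energy inequality. Section \ref{sec:pot} proves the weighted inequality and measures the level sets. Section \ref{sec:proofs} deduces Theorems \ref{thm:main}, \ref{thm:crit} and \ref{thm:charge}.

Section \ref{sec:shell} proves Theorem \ref{thm:shell}. In a solid cloud, the viscous stress acts on the outer layer and tends to strip it off. We avoid this by placing the particles on a thin spherical shell. The Stokes drag on a sphere is uniformly distributed, so all particles decelerate alike, and the force due to radial contraction is absorbed by the pressure. Section \ref{sec:sphere} treats $\Sp^4$. The Appendix recalls the Stokes flow past a sphere.

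\section{Conservation laws and slow variation}\label{sec:cons}

The following facts are proved in \cite[Sections 3 and 4]{HMM}.

\begin{lem}\label{lem:cons}
Every weak solution satisfies $f\ge0$, $\iint f=1$, $\av{u+j}=2\overline U$ and
\[
\|f(t)\|_{L^\infty}\le e^{3t}\|f_0\|_{L^\infty},\qquad \Em(t)+\int_s^t\D\le\Em(s),
\]
the last inequality for almost all $s\le t$, including $s=0$.
\end{lem}

Put
\[
N=\iint f|v-\av u|,\qquad K=\iint f|v-\av u|^2,\qquad P=\frac12\iint f|v-\overline U|^2 .
\]
Expanding the squares and using conservation of momentum gives
\begin{equation}\label{eq:K}
K+\|u-\av u\|_{L^2}^2=2\Em+2|\av u-\overline U|^2 .
\end{equation}
Since $|\av u-\overline U|^2\le2\Em$, we get $K\le6\Em(0)$. We also have $\av u-\overline U=\frac12\av{u-j}$, so $|\av u-\overline U|\le N/2$. Coupling $(x,v)$ with $(x,\overline U)$ then shows that
\begin{equation}\label{eq:d}
\mathrm d\le\iint f|v-\overline U|+\|u-\overline U\|_{L^2}\le2N+\|u-\av u\|_{L^2}.
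\end{equation}

\begin{lem}\label{lem:slow}
For $s\le t$ put $I=\int_s^t\D^{1/2}$. Then
\begin{gather*}
|\av{u(t)}-\av{u(s)}|\le I,\qquad |N(t)-N(s)|\le2I,\\
|P(t)-P(s)|\le(2\Em(0))^{1/2}I,
\end{gather*}
and for $\varphi\in C^1_c(\T^3\times\R^3)$,
\begin{equation}\label{eq:free}
\Big|\iint f(t)\varphi-\iint f(s)\,\varphi(x+(t-s)v,v)\Big|\le(1+t-s)\|\nabla\varphi\|_{L^\infty}I .
\end{equation}
Moreover $\|u(t)-\av{u(t)}\|_{L^2}\to0$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\iint f|u-v|\le\D^{1/2}$. Testing \eqref{eq:ns} against constants gives the first estimate.

The function $f|u-v|(1+|v|)$ is integrable on bounded time intervals. After removing a cutoff in $v$, we may thus test \eqref{eq:v} against any $\Theta\in C^1(\R^3)$ with $|\nabla\Theta|\le C(1+|v|)$:
\[
\iint f(t)\Theta-\iint f(s)\Theta=\int_s^t\!\iint f\,(u-v)\cdot\nabla\Theta .
\]
The choice $\Theta=\frac12|v-\overline U|^2$ gives the estimate on $P$. Smooth $1$-Lipschitz approximations of $|v-\av{u(s)}|$, together with the first estimate, give the one on $N$. For \eqref{eq:free}, test against $(\tau,x,v)\mapsto\varphi(x+(t-\tau)v,v)$, which is constant along free transport.

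Finally, $\frac12\|u-\av u\|_{L^2}^2=\Em-P-\frac12|\av u-\overline U|^2$ and $\Em$ is nonincreasing. Hence
\[
\|u(t)-\av{u(t)}\|_{L^2}^2\le\|u(s)-\av{u(s)}\|_{L^2}^2+C\Em(0)^{1/2}I .
\]
Average over $s\in[t-1,t]$ and use the Poincar\'e inequality. The right-hand side becomes at most $\varepsilon(t-1)^2+C\Em(0)^{1/2}\varepsilon(t-1)$, which tends to $0$.
\end{proof}

The standard interpolation $\rho\le C\|f\|_{L^\infty}^{2/5}\big(\int f|v-\overline U|^2\dd v\big)^{3/5}$ and Lemma \ref{lem:cons} yield
\begin{equation}\label{eq:53}
\|\rho(t)\|_{L^{5/3}}^{5/3}\le Ce^{2t}\|f_0\|_{L^\infty}^{2/3}\Em(0),\qquad
\log\big(e+\|\rho(t)\|_{L^{5/3}}\big)\le C(L_0+t).
\end{equation}

\section{The potential of the density}\label{sec:pot}

In this section time is fixed, and $\rho\in L^{5/3}(\T^3)$ is a probability density. Let
\[
\phi=(1-\Delta)^{-1}\rho .
\]
The kernel of $(1-\Delta)^{-1}$ is the periodization of $e^{-|x|}/(4\pi|x|)$. It lies between $c/|x|$ and $C/|x|$, where $|x|<1$ is the distance to $0$ on the torus. Hence $\phi\ge c$. Also $\av\phi=1$, and $\phi\in W^{2,5/3}\subset H^1\cap C^0$.

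\subsection{A coercivity inequality for every density}

We use the classical ground state substitution. For inequalities of this type see \cite{MV,AH}.

\begin{propo}\label{prop:hardy}
There is a universal constant $C_1$ such that, if $f\ge0$ has density $\rho$ and $u\in H^1$, then
\begin{equation}\label{eq:hardy}
\iint f\,\frac{|v-\av u|^2}{\phi(x)}\le C_1\D .
\end{equation}
\end{propo}

\begin{proof}
For smooth scalar $w$, test $(1-\Delta)\phi=\rho$ against $w^2/\phi\in H^1\cap L^\infty$:
\[
\int\rho\,\frac{w^2}\phi=\int w^2+\int\Big(2\frac w\phi\nabla w\cdot\nabla\phi-\frac{w^2}{\phi^2}|\nabla\phi|^2\Big)\le\|w\|_{H^1}^2 .
\]
By density and Fatou's lemma this holds for all $w\in H^1$. Apply it to the components of $u-\av u$. Since $\phi\ge c$,
\[
\iint f\,\frac{|v-\av u|^2}{\phi}\le\frac2c\iint f|v-u|^2+2\|u-\av u\|_{H^1}^2,
\]
and the Poincar\'e inequality concludes.
\end{proof}

\subsection{The size of the level sets}

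Define
\[
M(x)=\sup_{r>0}\frac1r\int_{B(x,r)}\rho,\qquad \Lambda=\log(e+\|\rho\|_{L^{5/3}}).
\]
Taking $r=1$ shows that $M\ge1$. The first estimate below is a variant of Hedberg's splitting argument (see \cite{AH}).

\begin{lem}\label{lem:level}
We have $\phi\le C\Lambda M$ everywhere. For every $a>0$,
\[
\capa\{\phi>a\}\le\frac1a,\qquad \ell(\{\phi>a\})\le\frac{C\Lambda}a .
\]
\end{lem}

\begin{proof}
Let $0<r_0<1$. By H\"older's inequality,
\[
\int_{|x-y|<r_0}\frac{\rho(y)}{|x-y|}\dd y\le C\|\rho\|_{L^{5/3}}\,r_0^{1/5}.
\]
Writing $|z|^{-1}=1+\int_{|z|}^1r^{-2}\dd r$, we also have
\[
\int_{|x-y|\ge r_0}\frac{\rho(y)}{|x-y|}\dd y\le1+\int_{r_0}^1\frac1{r^2}\int_{B(x,r)}\rho\ \mathrm dr\le1+M(x)\log\frac1{r_0}.
\]
The choice $r_0=e^{-5\Lambda}$ gives $\phi\le C\Lambda M$.

The function $\psi=\min(\phi/a,1)$ equals $1$ on $\{\phi>a\}$, and
\[
\|\psi\|_{H^1}^2\le\frac1a\int(\nabla\phi\cdot\nabla\psi+\phi\psi)=\frac1a\int\rho\psi\le\frac1a .
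\]
This bounds the capacity.

For the length, note that $\{\phi>a\}\subset\{M>b\}$ with $b=a/(C\Lambda)$. Each point of the latter set is the center of a ball of some radius $r<1/b$ which carries mass greater than $br$. Vitali's lemma selects countably many disjoint such balls whose fivefold dilates cover the set. Since the total mass is one, $\sum_i5r_i\le5/b$.
\end{proof}

\section{Relaxation outside the exceptional set}\label{sec:proofs}

From now on $\phi(t)$ is the potential of $\rho(t)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convergence of $u-\av u$ is part of Lemma \ref{lem:slow}. Put $\sigma=C_1\D/\varepsilon$ where $\varepsilon>0$, and $\sigma=0$ elsewhere. Where $\varepsilon>0$ we have $\varepsilon'=-\D/(2\varepsilon)$, so
\[
\int_0^\infty\sigma=2C_1\varepsilon(0)\le2C_1\Em(0)^{1/2}.
\]
Define
\[
\Sigma(t)=\{x:\ \sigma(t)\phi(t,x)>1\},
\]
which is open because $\phi(t)$ is continuous.

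If $\sigma(t)>0$, then $\phi\le1/\sigma$ outside $\Sigma(t)$. By \eqref{eq:hardy}, the left-hand side of \eqref{eq:out} is at most $C_1\D/\sigma=\varepsilon(t)$. The bounds \eqref{eq:size} follow from Lemma \ref{lem:level} with $a=1/\sigma(t)$ and from \eqref{eq:53}.

For almost every $t$ with $\sigma(t)=0$ we have $\D(t)=0$. Then $\Sigma(t)$ is empty, and $K(t)=0$ by \eqref{eq:hardy}. So \eqref{eq:out} and \eqref{eq:size} hold in this case too.

Finally, \eqref{eq:K} and the convergence of $u-\av u$ give $\liminf K\ge2\Em_\infty$. Subtracting \eqref{eq:out} gives \eqref{eq:in}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i) By \eqref{eq:K}, \eqref{eq:hardy}, Lemma \ref{lem:level} and \eqref{eq:53},
\[
2\Em\le\|u-\av u\|_{L^2}^2+K\le\big(1+C_1\|\phi\|_{L^\infty}\big)\D\le C(L_0+t)\mathcal M\,\D .
\]
Thus the nonincreasing function $\Em$ satisfies $\Em'\le-\mu\Em$ in the sense of measures, with the bounded coefficient $\mu=c/((L_0+t)\mathcal M)$. It follows that $\Em(t)\exp(\int_0^t\mu)$ is nonincreasing, which is the claim. A ball of radius $r$ lies in a slab of width $2r$, so the bound on the marginal implies $\mathcal M\le2m$.

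(ii) Split the integral defining $N$ according to whether $\phi\le a$. By the Cauchy--Schwarz inequality, \eqref{eq:hardy} and $K\le6\Em(0)$,
\[
N\le(aC_1\D)^{1/2}+\Big(6\Em(0)\int_{\{\phi>a\}}\rho\Big)^{1/2}.
\]
Since $\av\phi=1$, the set $\{\phi>a\}$ has measure at most $1/a$. By equi-integrability the last term is at most some $\omega(a)$, independent of time, with $\omega(a)\to0$ as $a\to\infty$. Average over $[t-1,t]$ and use Lemma \ref{lem:slow}:
\[
N(t)\le\big((aC_1)^{1/2}+2\big)\varepsilon(t-1)+\omega(a).
\]
Letting $t\to\infty$ and then $a\to\infty$ gives $N\to0$. We conclude by \eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charge}]
At each time $f$ is bounded with finite energy, so $\rho\in L^{5/3}$ and \eqref{eq:hardy} applies. By Parseval's identity,
\[
\int\rho\phi=\sum_{k\in\mathbb Z^3}\frac{|\widehat\rho(k)|^2}{1+4\pi^2|k|^2}\le1+\|\nabla\psi\|_{L^2}^2\le1+\frac{2\Em_\alpha(0)}\alpha .
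\]
The Cauchy--Schwarz inequality and \eqref{eq:hardy} give $N^2\le C_1\D\int\rho\phi$. Estimate \eqref{eq:d} uses only conservation of mass and momentum, so
\[
\mathrm d^2\le C\big(1+\Em_\alpha(0)/\alpha\big)\D .
\]
It remains to integrate in time.
\end{proof}

\section{A collapsing shell}\label{sec:shell}

We prove Theorem \ref{thm:shell}. Fix $0<\gamma\le\min(\delta,1/10,1/(2q))$ and set
\[
R(t)=e^{-\gamma t},\qquad h(t)=e^{-t/2},\qquad\text{so that } h\le R^5\text{ and }h\le R^q .
\]
These will be the radius and the thickness of the shell. We work on $[t_0,\infty)$ with $t_0$ large, and translate time at the end. Constants may depend on $q$ but not on $t_0$. Fix a smooth even function $0\le\zeta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

The speed $V$ of the shell, the drag $\kappa$ and the center $X$ are defined by
\begin{equation}\label{eq:kappa}
\dot V=-\kappa,\qquad\kappa=\frac{6\pi R}{1+6\pi R}\,V,\qquad\dot X=Ve_1,
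\end{equation}
with $V(t_0)=1$ and $X(t_0)=0$. Since $R$ is integrable, for large $t_0$ the function $V$ decreases to a limit $V_\infty\ge1/2$. Moreover $4R\le\kappa\le6\pi R$ and $|\dot\kappa|\le CR$. We use the moving coordinates
\[
y=x-X(t),\quad w=v-V(t)e_1,\quad r=|y|,\quad n=y/r,\quad\eta=r-R(t).
\]

\subsection{The particles}

Let $g(t,y,w)$ be the phase space density transported by
\begin{equation}\label{eq:model}
\dot y=w,\qquad\dot w=-w+(\ddot R+\dot R-\eta)\,n,
\end{equation}
and given at $t=t_0$ by
\[
g=c_*e^{3t}\,\zeta\Big(\frac\eta h\Big)\,\zeta\Big(\frac{w\cdot n-\dot R}h\Big)\,\zeta\big(e^{2t}|y\times w|^2\big).
\]
Integrating first in $w$ and then in $y$ shows that the mass is $c_*$ times a universal constant. We choose $c_*$ so that it equals one.

\begin{lem}\label{lem:g}
For large $t_0$, the function $g$ is smooth for all $t\ge t_0$. On its support,
\[
|\eta|+|w\cdot n-\dot R|\le C_0h,\qquad|w|\le\gamma R+Ch/R .
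\]
The density $\rho=\int g\dd w$ is radial and $\|\rho\|_{L^\infty}\le C/(hR^2)$. Finally $\int wg\dd w=\nabla\Pi$ for a smooth radial function $\Pi$ that vanishes for $r\ge2R$.
\end{lem}

\begin{proof}
Along \eqref{eq:model}, $\frac{\mathrm d}{\mathrm dt}(y\times w)=-y\times w$. Hence $|y\times w|\le e^{-t}$ on the support. The radial equation is
\[
\ddot\eta+\dot\eta+\eta=\frac{|y\times w|^2}{r^3}.
\]
As long as $r\ge R/2$, the right-hand side is at most $8e^{-2t}R^{-3}\le8e^{-t}$. Solutions of the homogeneous equation decay like $e^{-t/2}$, so Duhamel's formula gives $|\eta|+|\dot\eta|\le C_0h$. For large $t_0$ we have $8C_0h\le R$. The condition $r\ge R/2$ therefore persists, and the flow is smooth near the support.

The component of $w$ orthogonal to $n$ has norm at most $2e^{-t}/R$, which gives the bound on $|w|$. The flow contracts volume at rate $3$, so $g\le c_*e^{3t}$. Consequently
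\[
\rho\le Ce^{3t}\cdot h\cdot(e^{-t}/R)^2=C/(hR^2).
\]
The function $g$ is invariant under $O(3)$. Hence $\rho$ is radial, and $\int wg\dd w=m(t,r)\,n$ with $m$ supported in the shell. We take $\Pi=-\int_r^\infty m$.
\end{proof}

We set $f(t,x,v)=g(t,y,w)$. Then $j=\rho Ve_1+\nabla\Pi$.

\subsection{The fluid}

Let $S=\curl\Psi$ be the Stokeslet of the Appendix and $Q$ its pressure. With convolutions taken in $y\in\R^3$, the smooth fields $u^0=\kappa\,S*\rho$ and $p^0=\kappa\,Q*\rho$ satisfy
\[
-\Delta u^0+\nabla p^0=\kappa\rho e_1,\qquad\div u^0=0 .
\]
Since $\rho$ is radial,
\[
u^0(t,y)=\kappa\int S_{|y'|}(y)\,g(t,y',w)\dd y'\dd w,
\]
where $S_s$ is the spherical average \eqref{eq:Ss}. On the support of $g$, $|y'|$ is comparable to $R$ and varies at speed at most $CR$. So \eqref{eq:Sb} gives, with $\partial_t$ taken at fixed $y$,
\begin{equation}\label{eq:u0}
|u^0|+|\partial_tu^0|\le\frac{CR}{R+r},\qquad|\nabla u^0|\le\frac{CR}{(R+r)^2}.
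\end{equation}

For $r\le R-C_0h$, formula \eqref{eq:Ss} gives
\[
u^0=\frac{\kappa}{6\pi R}\big(1+O(h/R)\big)e_1 .
\]
By \eqref{eq:kappa}, $\kappa/(6\pi R)=V-\kappa$. Using the gradient bound in \eqref{eq:u0}, we obtain
\begin{equation}\label{eq:layer}
|u^0-(V-\kappa)e_1|\le Ch/R\qquad\text{for }|\eta|\le4C_0h .
\end{equation}

To pass to the torus, let $\chi(y)=\zeta(4r)$ and put
\[
u=\kappa\curl(\chi\,\Psi*\rho),\qquad p=\chi p^0+\Pi .
\]
The field $u$ is smooth and divergence free. It equals $u^0$ for $r\le1/8$ and vanishes for $r\ge1/4$. In between, the kernels are smooth, so $u$, $\partial_tu$, $\chi p^0$ and their space derivatives are $O(R)$. Therefore
\begin{equation}\label{eq:stokes}
-\Delta u+\nabla(\chi p^0)=\kappa\rho e_1+O(R)\qquad\text{in }L^\infty(\T^3).
\end{equation}
By \eqref{eq:u0}, $\|u\|_{H^1}\le CR^{1/2}$, which is (ii). Point (iii) follows from Lemma \ref{lem:g}, the limit velocity being $V_\infty e_1$.

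\subsection{The forces}

Define
\[
A=\zeta\Big(\frac\eta{4C_0h}\Big)\big[(V-\kappa)e_1-u-\eta n\big]+\zeta\Big(\frac{2\eta}R\Big)(\ddot R+\dot R)\,n .
\]
Both cutoffs equal $1$ near the support of $\rho$. There,
\[
u-v+A=\dot Ve_1-w+(\ddot R+\dot R-\eta)n .
\]
By \eqref{eq:model}, $f$ solves the first equation of \eqref{eq:forced}.

By \eqref{eq:u0} and \eqref{eq:layer}, the first term of $A$ is $O(h/R)$ and has gradient $O(1/R)$. It is supported in a set of volume $O(hR^2)$. The second term is bounded by $\gamma R$ and has bounded gradient. It is supported in a set of volume $O(R^3)$. Since $h\le R^q$,
\[
\|A\|_{W^{1,q}}\le CR^{-1}(hR^2)^{1/q}+CR^{3/q}\le CR^{2/q}.
\]
On the support of $f$, for large $t_0$,
\[
|A|\le\gamma R+Ch/R\le2\gamma R,\qquad|u-v|\ge\kappa-|w|-Ch/R\ge2R .
\]
Hence $|A|\le\delta|u-v|$ there.

Finally, define $G$ by the second equation of \eqref{eq:forced}. By \eqref{eq:stokes} and the formula for $j$,
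\[
G=\partial_tu+(u\cdot\nabla)u+\rho\,\big[u-(V-\kappa)e_1\big]+O(R),
\]
where $\partial_t$ is now taken at fixed $x$. By \eqref{eq:u0} the first two terms are bounded by $CR/(R+r)^2$, whose $L^2$ norm is $O(R^{1/2})$. Since $\|\rho\|_{L^2}^2\le\|\rho\|_{L^\infty}$, Lemma \ref{lem:g} and \eqref{eq:layer} bound the $L^2$ norm of the third term by
\[
C(hR^2)^{-1/2}\,h/R=Ch^{1/2}R^{-2}\le CR^{1/2}.
\]
Thus $\|A\|_{W^{1,q}}+\|G\|_{L^2}\le Ce^{-\lambda t}$ with $\lambda=\gamma\min(2/q,1/2)$. Choosing $t_0$ large and moving it to the origin of time gives (i). This proves Theorem \ref{thm:shell}. \qed

\section{An unforced filament on the four-sphere}\label{sec:sphere}

We prove Theorem \ref{thm:sphere}. Write $X=(z,y)\in\R^2\times\R^3$, and let $\xi_0=(z^\perp,0)$, a Killing field with $|\xi_0|=|z|$. We look for solutions invariant under $SO(2)\times O(3)$.

An invariant vector field is the sum of a multiple of $\xi_0$ and of a gradient. We therefore take $u=\Omega(t,|y|)\,\xi_0$. The term $\nabla_uu=-\frac12\Omega^2\nabla|z|^2$ and the part of $j$ orthogonal to $\xi_0$ are absorbed by the pressure. With $\omega=v\cdot\xi_0/|z|^2$, the fluid equation reduces to
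\begin{equation}\label{eq:Om}
\partial_t\Omega-|z|^{-2}\div(|z|^2\nabla\Omega)=\int f\,(\omega-\Omega)\dd v .
\end{equation}
The operator on the left is the heat operator of $\Sp^6$ acting on $O(4)\times O(3)$-invariant functions. Along \eqref{eq:geo},
\begin{equation}\label{eq:om}
\dot\omega=\Omega-\omega+\frac{2\omega\,y\cdot\dot y}{|z|^2},\qquad\ddot y+\dot y+|\dot X|^2y=0 .
\end{equation}

Fix a small $\delta>0$, and then $0<\epsilon\ll\delta^2$. Take $\Omega(0)=1$. Let $f_0$ be smooth, invariant, of mass one, and supported where
\[
|y|+|\dot y|\le\epsilon,\qquad1+\delta\le\omega\le1+2\delta .
\]
The usual iteration between \eqref{eq:Om} and the characteristics gives a local smooth solution. It continues as long as the support of $f$ stays bounded and away from $z=0$, and $\Omega$ stays bounded. Indeed $f\le Ce^{4t}$, so the source in \eqref{eq:Om} is then bounded on finite time intervals. Hence $\nabla\Omega$ is bounded there too, and higher regularity propagates.

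\subsection{Focusing}

Consider the maximal time interval on which $|\Omega-1|\le3\delta$ everywhere, and $|\omega-1|\le3\delta$, $|y|+|\dot y|\le\delta$ on the support of $f$. On this interval $|\dot X|^2=1+O(\delta)$. By \eqref{eq:om}, the positive definite form $H=|\dot y|^2+y\cdot\dot y+|y|^2$ satisfies
\[
\dot H=-H+(1-|\dot X|^2)(2y\cdot\dot y+|y|^2)\le-H/2 .
\]
Hence, on the support of $f$,
\begin{equation}\label{eq:focus}
|y|+|\dot y|\le C_2\epsilon e^{-t/4}=:R(t).
\end{equation}

Apply the maximum principle jointly to \eqref{eq:Om} and to the first equation of \eqref{eq:om}. At a point where $\Omega$ or $\omega$ realizes the common maximum, the coupling term is nonpositive. The opposite sign holds at the common minimum. Therefore
\[
|\Omega-1|,\ |\omega-1|\le2\delta+C\int_0^\infty R^2\le2\delta+C\epsilon^2 .
\]
These bounds and \eqref{eq:focus} improve strictly on the assumed ones. So the solution is global and \eqref{eq:focus} holds for all times.

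\subsection{Persistence of the relative motion}

Let $\chi=\zeta(|y|/(2R(t)))$, which equals $1$ on the support of $\rho$. Set $J=\int f\,v\cdot\xi_0$. By \eqref{eq:Om} and \eqref{eq:geo}, the drag terms cancel in
\[
\frac{\mathrm d}{\mathrm dt}\Big(J+\int\chi|z|^2\Omega\Big)=-\int|z|^2\nabla\chi\cdot\nabla\Omega+\int\partial_t\chi\,|z|^2\Omega .
\]
The circle $\{y=0\}$ has codimension three. Hence $\|\nabla\chi\|_{L^2}^2\le CR$ and $\int(\chi+|\partial_t\chi|)\le CR^3$. Since $2|\Def u|^2=|z|^2|\nabla\Omega|^2$, the energy identity gives $\int_0^\infty\!\int|z|^2|\nabla\Omega|^2\le C$. By the Cauchy--Schwarz inequality in space and time,
\[
|J(t)-J(0)|\le C\Big(\int_0^\infty R\Big)^{1/2}+C\epsilon^3\le C\epsilon^{1/2}.
\]
Thus $J(t)\ge1+\delta-C\epsilon^{1/2}$.

The total angular momentum $J+\int|z|^2\Omega$ is conserved. So the weighted mean $\overline\Omega=\int|z|^2\Omega\big/\int|z|^2$ satisfies $|\overline\Omega-1|\le C\epsilon^{1/2}$.

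The functional of Theorem \ref{thm:sphere} is strictly convex in $\xi$ and invariant under the symmetry group. Its minimizer is therefore an invariant Killing field, that is, $a\xi_0$ for some $a\in\R$. If $a\le1+\delta/2$, then
\[
\Big(\int f|v-a\xi_0|^2\Big)^{1/2}\ge J-a\int f|z|^2\ge\delta/2-C\epsilon^{1/2}.
\]
If $a>1+\delta/2$, then
\[
\|u-a\xi_0\|_{L^2}\ge c\,|a-\overline\Omega|\ge c\,(\delta/2-C\epsilon^{1/2}).
\]
Both lower bounds are positive and independent of time when $\epsilon\ll\delta^2$. This proves Theorem \ref{thm:sphere}. \qed

\section{Appendix: Stokes flow past a sphere}

The following formulas are classical \cite{KK}. For $y\in\R^3$, with $r=|y|$ and $n=y/r$, set
\[
\Psi=\frac{e_1\times n}{8\pi},\qquad S=\curl\Psi=\frac{e_1+n_1n}{8\pi r},\qquad Q=\frac{n_1}{4\pi r^2}.
\]
Then $-\Delta S+\nabla Q=e_1\delta_0$ and $\div S=0$. The average $S_s(y)$ of $S(y-y')$ over the sphere $|y'|=s$ is
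\begin{equation}\label{eq:Ss}
S_s(y)=
\begin{cases}
\dfrac{e_1}{6\pi s},& r\le s,\\[2ex]
\dfrac1{8\pi}\Big[\Big(\dfrac1r+\dfrac{s^2}{3r^3}\Big)e_1+\Big(\dfrac1r-\dfrac{s^2}{r^3}\Big)n_1n\Big],& r\ge s .
\end{cases}
\end{equation}
The two expressions agree at $r=s$. So $S_s(y)$ is locally Lipschitz in $(s,y)$ for $s>0$, and
\begin{equation}\label{eq:Sb}
|S_s|\le\frac C{s+r},\qquad|\nabla S_s|+|\partial_sS_s|\le\frac C{(s+r)^2}.
\end{equation}

\end{document}
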